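\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\PP}{\mathsf P}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\title{Analytic period map for non-compact\\ holomorphically symplectic manifolds}
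\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaledin and Verbitsky classified the formal deformations of an admissible holomorphically symplectic manifold $X$ by their periods. We prove that if $X$ is holomorphically convex, $b_2(X)<\infty$ and $H^1(X,\cO_X)=0$, then periods classify the deformations of $X$ over arbitrary germs of complex spaces. No condition on $H^2(X,\cO_X)$ is needed. In particular, the universal formal deformation of a symplectic resolution converges, with or without a $\C^*$-action. Examples show that convexity cannot be dropped, and that the universal family need not be algebraizable.
\end{abstract}

\tableofcontents

\section{Introduction}

The local Torelli theorem of Bogomolov and Beauville \cite{Bo,Be} describes the small deformations of a compact K\"ahler holomorphically symplectic manifold $\langle X,\Omega\rangle$ by the {\bf period map}, which records the class of the symplectic form in $H^2(X,\C)$. It concerns actual families of manifolds, and these are supplied by Kuranishi's theorem \cite{Ku}.

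Kaledin and Verbitsky \cite[Theorems 1.1 and 3.6]{KV} found that the formal part of this theory does not need compactness. They showed that periods classify the deformations of an {\em admissible} $X$ over Artin rings. Admissibility holds if the maps $H^i(X,\C)\to H^i(X,\cO_X)$ are onto for $i\ge1$. If $H^i(X,\cO_X)=0$ for $i\ge1$, the base of the universal formal deformation is the completion of $H^2(X,\C)$. As they explain in \cite[Section 2]{KV}, their methods say nothing about convergence.

The formal theory has since been extended to quantizations \cite{BK} and to singular varieties \cite{GK,N1,N2}. Actual families are known in special situations. A contracting $\C^*$-action algebraizes the universal formal deformation \cite{N1,N2}. Xu and Zhuang \cite{XZ}, after Namikawa and Odaka \cite{NO}, proved that algebraic symplectic singularities are analytically conical. This makes the conical theory available near a single fibre of a projective resolution. Kurnosov and Verbitsky \cite{KuV} treated compact non-K\"ahler manifolds. Soldatenkov and Verbitsky \cite[Corollary 2.6]{SV} proved that a given family with {\em constant} periods is trivial near compact sets, provided $H^1(\cO)$ vanishes on all its fibres.

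We prove the full analytic statement for holomorphically convex manifolds, that is, manifolds with a proper holomorphic map to some $\C^N$. Here is its simplest case.

\begin{thm}\label{intro}
Let $\langle X,\Omega\rangle$ be a holomorphically convex, holomorphically symplectic manifold with $b_2(X)<\infty$ and $H^1(X,\cO_X)=H^2(X,\cO_X)=0$. Then there is a holomorphic family of symplectic manifolds over a neighbourhood of $[\Omega]$ in $H^2(X,\C)$, with central fibre $X$, whose period map is the identity. Every symplectic deformation of $X$ over a germ of a complex space is isomorphic, in a neighbourhood of $X$, to the pullback of this family under its period map.
\end{thm}

This applies to every symplectic resolution of an affine variety, projective or not. The general version, Theorem \ref{main}, has no hypothesis on $H^2(X,\cO_X)$. For non-compact varieties proper over an affine variety, the remaining hypothesis $H^1(X,\cO_X)=0$ is necessary, and it follows from admissibility.

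One would like to have the same theorem for all admissible manifolds, and to have algebraic families for algebraic resolutions. Both statements are false (Theorem \ref{counter}).

Let us describe the proof. On an open manifold the $\db$-equation cannot in general be solved with a gain of a full derivative up to the boundary, so Kuranishi's argument breaks down. We therefore deform, in place of $X$, the fibres of a proper map $f:X\to\C^N$. The fibre over $w$ is represented by the Koszul complex of $f-w$. This complex is acyclic away from a compact set, which makes the problem Fredholm. It depends holomorphically on $w$, although the dimension of the fibres may jump. We write an equation for a deformation of the fibre together with a closed $2$-form in a prescribed class. It contains no derivatives in $w$, so the implicit function theorem applies. The vanishing of $H^1(\cO_X)$ lets us assemble the fibrewise forms into a symplectic form. This constructs deformations near one fibre. Moser's argument turns existence into uniqueness, and uniqueness allows us to glue.

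Section 2 contains the statements. Section 3 collects the analytic tools, and Section 4 treats the neighbourhood of a fibre. The main theorem is proved in Section 5, and the counterexamples are given in Section 6. Section 7 comments on the origin of the methods and on what remains open.

\section{Statement of the results}

\subsection{Deformations and periods}

Throughout, $S$ is a germ of a complex space, possibly non-reduced. Its local ring is $\cO_S=\C\{s\}/J$, and $\m$ denotes the maximal ideal.

\begin{defn}
A {\em deformation} $\cX$ of a complex manifold $X$ over $S$ is a germ along $X$ of a complex space smooth over $S$ with central fibre $X$. Equivalently, it is a sheaf $\cO_\cX$ of $\cO_S$-algebras on $X$, with $\cO_\cX/\m=\cO_X$, which is locally isomorphic to $\cO_{X\times S}|_X$. A {\em symplectic deformation} of $\langle X,\Omega\rangle$ also carries a closed relative $2$-form restricting to $\Omega$. We write $\Def(X,S)$ for the set of symplectic deformations, up to isomorphisms which are the identity on $X$.
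\end{defn}

In the same way we speak of deformations {\em along} a compact subset $Z\subset X$. These are sheaves on $Z$, and they extend to a neighbourhood of $Z$. Likewise, $H^i(Z,\cO_X)$ means the cohomology of the topological restriction of $\cO_X$.

Let $Z$ be compact, or let $Z=X$ with $b_2(X)<\infty$. The relative de Rham complex resolves the constant sheaf $\cO_S$. So the relative symplectic form has a class
$$
\Per(\cX)\in H^2(Z,\C)\otimes\cO_S,
$$
called the {\em period}. If $H^2(Z,\C)$ is finite-dimensional, this is a map of germs $S\to (H^2(Z,\C),[\Omega])$.

A {\em small extension} is a surjection of local Artin $\C$-algebras $A'\to A$ with one-dimensional kernel $\C\tau$. We need one fact from the formal theory of \cite{KV}.

\begin{lemma}\label{formal}
Assume $H^1(Z,\cO_X)=0$. If two symplectic deformations along $Z$ over an Artin ring have the same period, then any isomorphism between them over a non-zero quotient ring extends.
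\end{lemma}

\begin{proof}
It suffices to treat a small extension. By the Darboux theorem the isomorphism extends locally. The local extensions differ by a cocycle in the sheaf $\cO_X/\C$ of Hamiltonian vector fields. Up to sign, its image in $H^2(Z,\C)$ is the difference of the periods. The map $H^1(Z,\cO_X/\C)\to H^2(Z,\C)$ is injective, so the cocycle is a coboundary.
\end{proof}

\subsection{The theorems}

\begin{thm}\label{main}
Let $\langle X,\Omega\rangle$ be a holomorphically convex, holomorphically symplectic manifold with $b_2(X)<\infty$ and $H^1(X,\cO_X)=0$. There is a closed analytic subgerm $\PP\subset(H^2(X,\C),[\Omega])$ such that, for every germ $S$, the period map is a bijection
$$
\Per:\Def(X,S)\longrightarrow\Hom(S,\PP).
$$
In particular, $X$ has a universal symplectic deformation over $\PP$. The tangent space of $\PP$ is the kernel of $H^2(X,\C)\to H^2(X,\cO_X)$. If this map is onto, then $\PP$ is smooth.
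\end{thm}

Theorem \ref{intro} is a special case. The relation to admissibility in the sense of \cite[Definition 3.1]{KV} is as follows.

\begin{cor}\label{alg}
Let $X$ be a connected, non-compact, smooth symplectic variety which is proper over an affine variety. Then $\Per$ is injective on $\Def(X^{an},S)$ for all $S$ if and only if $H^1(X,\cO_X)=0$. If $X$ is admissible, this condition holds, and the universal formal deformation of \cite{KV} is the completion of the analytic family over $\PP$.
\end{cor}

\begin{proof}
The ring $\cO(X)$ is an infinite-dimensional domain. The canonical bundle is trivial, so $H^1(X,\cO_X)$ is a torsion-free $\cO(X)$-module by Koll\'ar's theorem \cite{Ko}. It is therefore zero or infinite-dimensional. By relative GAGA, $H^i(X,\cO_X)$ injects into $H^i(X^{an},\cO)$, and the two vanish together.

The kernel of the first-order period map is the cokernel of $H^1(X,\C)\to H^1(\cO)$, both algebraically and analytically. So it vanishes exactly when $H^1(X,\cO_X)=0$. With Theorem \ref{main}, this proves the first claim.

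Admissibility includes the vanishing of this kernel. The family of \cite{KV} then gives a map from a smooth formal germ to the completion of $\PP$. This map is bijective on tangent spaces, hence is an isomorphism.
\end{proof}

\begin{thm}\label{counter}
\begin{enumerate}
\item There is a quasi-projective symplectic surface $X$, with $H^i(X^{an},\cO)=0$ for all $i\ge1$, which has two non-isomorphic symplectic deformations over $(\C^2,0)$ with the same period.
\item There is a connected open subset $X$ of the square of a K3 surface, with $b_2(X)<\infty$, $H^1(X,\cO_X)=0$ and $H^i(X,\C)\to H^i(X,\cO_X)$ onto for all $i$, whose universal formal deformation is not the completion of any analytic family.
\item Let $X$ be the Hilbert scheme of two points on $\langle(\C^*)^2,dx\wedge dy\rangle$. No algebraic symplectic deformation of $X$ over a smooth pointed variety has a period map which is submersive at the base point. Thus the family of Theorem \ref{intro} is not algebraizable.
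\end{enumerate}
\end{thm}

\section{Division and the Koszul--Dolbeault complex}

\subsection{Equations in Banach spaces}

For a Banach space $B$, let $B\{w\}$ be the space of convergent power series with coefficients in $B$. For a polyradius $r$, let $B_r\subset B\{w\}$ be the Banach space with norm $\|\sum b_\alpha w^\alpha\|_r=\sum\|b_\alpha\|r^\alpha$. We use the following form of the theorem on privileged neighbourhoods \cite[Appendix]{Ma}.

\begin{quote}
(D) For a matrix $a:\C\{w\}^p\to\C\{w\}^q$ there is a $\C$-linear map $\lambda$ with $a\lambda a=a$ which is bounded in the norm $\|\cdot\|_r$ for suitable, arbitrarily small, polyradii $r$.
\end{quote}

The map $\lambda$ extends to $B$-valued series by $\sum b_\alpha w^\alpha\mapsto\sum b_\alpha\lambda(w^\alpha)$. Apply this in the variables $s$ to a row of generators of $J$. It follows that $v\in B\{s\}$ lies in $JB\{s\}$ as soon as $\mu(v)\in J$ for all $\mu\in B^*$. By Krull's theorem, the module
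$$
B_S=B\{s\}/JB\{s\}
$$
is therefore $\m$-adically separated. A function or tensor field {\em over $S$} will mean, locally, an element of $B_S$ for a H\"older space $B$ of such fields.

Let $U,V$ be Banach spaces, and let $E:(U\times\C^m,0)\to(V,0)$ be holomorphic. A {\em solution modulo} an ideal $I$ is a series $u\in\m U\{s\}$ with $E(u(s),s)\in IV\{s\}$. We call $E$ {\em unobstructed over $S$} if solutions lift along all small extensions between Artin quotients of $\cO_S$.

\begin{lemma}\label{ift}
Put $\ell=\partial_uE(0)$. Assume that $\ell h\ell=\ell$ for a bounded operator $h$, and put $\Pi=\ell h$.
\begin{enumerate}
\item For a solution $u_0$ modulo $I\subset\m$, there is $u\equiv u_0 \bmod I$ with $\Pi E(u,s)=0$.
\item If $E$ is unobstructed over $S$, then every $u\in\m U\{s\}$ with $\Pi E(u,s)=0$ is a solution modulo $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g_j$ generate $I$, and write $E(u_0,s)=\sum g_je_j$. Look for $u=u_0+\sum g_jhv_j$ with $v_j$ in the image of the projector $\Pi$. Then
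$$
E(u,s)=\sum g_j\,\bigl(e_j+L(v,s)hv_j\bigr),
$$
where $L$ is the mean of $\partial_uE$ on the segment from $u_0$ to $u$. We have $L(v,0)=\ell$. So at $s=0$ the system $\Pi(e_j+Lhv_j)=0$ reads $\Pi e_j(0)+v_j=0$, and the implicit function theorem solves it.

(ii) Let $A'\to A$ be a small extension of quotients of $\cO_S$, and suppose that $u$ is a solution over $A$. Over $A'$ we have $E(u,s)=\tau v$ with $v\in V$. Since the solution lifts, $v$ lies in the image of $\ell$. Hence $v=\Pi v=0$. By induction $E(u,s)$ vanishes modulo every $J+\m^i$, and so it vanishes modulo $J$.
\end{proof}

Call a bounded complex of Banach spaces {\em finite} if it is homotopy equivalent, by bounded maps, to a finite-dimensional complex. A termwise split extension of finite complexes is a cone, hence is finite.

\begin{lemma}\label{split}
Let $(\cC,\delta_w)$ be a bounded complex of Banach spaces whose differential is holomorphic in $w$, and which is finite for $w=0$. Fix $j$. For suitable, arbitrarily small $r$ there is a bounded map $h:\cC^{j+1}_r\to\cC^j_r$ such that $\delta_w hv=v$ for every $v\in\cC^{j+1}_r$ which is exact in $\cC\{w\}$.
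\end{lemma}

\begin{proof}
At $w=0$ the complex is the direct sum of its cohomology and of two-term complexes with invertible differentials. These blocks of $\delta_w$ stay invertible for small $w$. By Gaussian elimination, $(\cC,\delta_w)$ is holomorphically isomorphic to the sum of a constant contractible complex and a finite-dimensional one. Use the contraction on the first summand and (D) on the second.
\end{proof}

\subsection{The complex of a compact fibre}

Let $X$ be a complex manifold of dimension $n$. Let $f:X\to\C^N$ be a holomorphic map such that $F=f^{-1}(0)$ is compact. Choose a relatively compact neighbourhood $M$ of $F$.

We use interior H\"older norms. Cover $\overline M$ by finitely many charts, and put $\rho=\min(1,\operatorname{dist}(\cdot,X\setminus M))$. Around each $m\in M$ take a coordinate ball of radius $c\rho(m)$, with $c$ small and fixed, and rescale it to the unit ball. The norm of a tensor field in $C^{l,\alpha}_b$ is the supremum of the $C^{l,\alpha}$-norms of its pullbacks to these unit balls. Here $0<\alpha<1$ is fixed.

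Products and contractions are bounded in these norms. So are $\partial$, $\db$ and the Lie bracket, with the loss of one derivative. Forms and vector-valued $1$-forms of class $C^{l,\alpha}$ near $\overline M$ have finite norm.

Fix an integer $k\ge n+3$. Let $\eps_1,\dots,\eps_N$ be odd variables of degree $-1$. For a holomorphic tensor bundle $V$ put
$$
\cA(V)=A^{0,\bullet}(M,V)\otimes\Lambda[\eps_1,\dots,\eps_N],
$$
where the elements of total degree $j$ have coefficients in $C_b^{k-j,\alpha}$. Write $\cA=\cA(\cO)$. The differential is
$$
D_w=\db+Q,\qquad Q=\sum(f_i-w_i)\,\partial/\partial\eps_i .
$$

\begin{lemma}\label{fred}
The complex $(\cA(V),D_0)$ is finite. The substitution $\eps=0$, $w=f$ identifies the cohomology of $(\cA(V)\{w\},D_w)$ with $H^\bullet(F,V)$.
\end{lemma}

\begin{proof}
Take a covering of $M$ by the above balls with bounded multiplicity. Take a subordinate partition of unity $\chi_a$, and cutoff functions $\psi_a$ equal to $1$ near the support of $\chi_a$. They can be chosen with uniformly bounded derivatives in the rescaled charts.

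The Bochner--Martinelli--Koppelman operator $K$ gains one H\"older derivative, and $\db K+K\db=1$ on compactly supported forms. Put $G=\sum\psi_aK\chi_a$. Then
$$
[D_w,G]=1-\Sigma,
$$
where both $G$ and the chain map $\Sigma$ gain one derivative and are properly supported.

Let $\chi$ have compact support in $M$ and equal $1$ near $F$. For small $w$, on the support of $1-\chi$, put
$$
\sigma_0=\frac{\sum\bar f_i\eps_i}{\sum\bar f_i(f_i-w_i)},\qquad
\sigma=\sigma_0(1+\db\sigma_0)^{-1}.
$$
Here $\db\sigma_0$ is nilpotent and $D_w\sigma_0=1+\db\sigma_0$, so $D_w\sigma=1$. Therefore $e=1-D_w((1-\chi)\sigma)$ is a smooth closed element with compact support, and
\begin{equation}\label{hom}
[D_w,\;G+(1-\chi)\sigma\Sigma]=1-e\Sigma .
\end{equation}
The chain map $e\Sigma$ is compact. At $w=0$, its generalized eigenspace for the eigenvalue $1$ is a finite-dimensional subcomplex. On the complementary subcomplex, $1-e\Sigma$ is both invertible and null-homotopic. This proves finiteness.

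Now consider the larger complex of sections on $M$ which are only locally of the required H\"older class, and only locally convergent in $w$. The map $e\Sigma$ takes it to $\cA(V)\{w\}$. By \eqref{hom}, this map is a homotopy inverse to the inclusion. The larger complex consists of sections of fine sheaves. By the Dolbeault lemma it computes the hypercohomology, on $M\times\{0\}$, of the Koszul complex of $f-w$ in $\cO_{X\times\C^N}\otimes V$. That Koszul complex resolves the restriction of $V$ to the graph of $f$, and the graph meets $M\times\{0\}$ in $F$.
\end{proof}

\section{The Maurer--Cartan equation near a compact fibre}

We keep the notation of Section 3.2, take $k=n+4$, and assume that
$$
H^1(F,\cO_X)=0.
$$
The polyradius $r$ is decreased when necessary.

\subsection{Complex structures}

A {\em Beltrami form} over $S$ is a $(0,1)$-form $\phi\equiv0\bmod\m$ with values in $T_X$ such that $(\db+\phi)^2=0$. Here $\phi$ acts as $\sum\phi^j\partial/\partial z^j$.

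Let $\g$ be the graded Lie algebra of derivations
$$
x=\sum a^j\,\partial/\partial z^j+\sum b_i\,\partial/\partial\eps_i,
$$
whose coefficients are $(0,\bullet)$-forms depending on $\eps$. Its degree $j$ part is given the norm of $C^{k-j,\alpha}_b$.

Let $x\in(\g^1_r)_S$ with $x\equiv Q\bmod\m$. Its curvature $R(x)=(\db+x)^2$ is the derivation with coefficients $(\db+x)a^j$ and $(\db+x)b_i$. The $\eps$-free part of $b_i$ is congruent to $f_i-w_i$. So the equations $b_i|_{\eps=0}=0$ have a unique solution $w=W(m,s)$ for $m$ near $F$. This solution is holomorphic in $s$, and $W\equiv f\bmod\m$.

Let $\ev$ denote the substitution $\eps=0$, $w=W$. Put $\phi=\ev a$ and $\partial_i=\partial/\partial w_i$. Since $\ev b_i=0$, the chain rule gives
$$
(\db+\phi)\ev u=\ev(\db+x)u+\sum(\db+\phi)W_i\wedge\ev\partial_iu .
$$
Take $u=b_j$. The matrix $\ev\partial_ib_j$ is invertible. Hence the equations $(\db+x)b_j=0$ imply
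\begin{equation}\label{subst}
(\db+\phi)W=0,\qquad (\db+\phi)\circ\ev=\ev\circ(\db+x).
\end{equation}
If $R(x)=0$, applying this to $a^j$ shows that $\phi$ is a Beltrami form.

\begin{lemma}\label{linear}
\begin{enumerate}
\item Let $\phi$ be a Beltrami form of class $C^{k-1,\alpha}$ near $F$. There is $W\equiv f\bmod\m$, of class $C^{k,\alpha}$ near $F$, with $(\db+\phi)W=0$.
\item Let $R(x)=0$, and let $I\subset\cO_S$ be an ideal. Every $\nu\in I(\cA^1_r)_S$ with $(\db+x)\nu=0$ is of the form $(\db+x)g$, with $g\in I(\cA^0_{r'})_S$ for some $r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Shrink $M$ so that $\phi$ is defined near $\overline M$. Put $x=\phi+\sum b_i\,\partial/\partial\eps_i$, and consider the equations $E_i=(\db+x)b_i=0$ for $b\in(\cA^0_r)^N$ near $f-w$. Their linearization is $D_w$. Over $S$ we have the identity
$$
(\db+x)E_i=\sum_jE_j\,\partial b_i/\partial\eps_j,
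$$
and $\partial b_i/\partial\eps_j\equiv0\bmod\m$. So if $E_i=\tau v_i$ over a small extension, then $D_wv_i=0$. By Lemma \ref{fred}, $v_i$ is exact in $\cA\{w\}$. By Lemma \ref{split}, for suitable $r$ the equations are unobstructed over $S$ and Lemma \ref{ift} applies. It gives a solution over $S$, and we conclude by \eqref{subst}.

(ii) The equation $(\db+x)g-\nu=0$ also has linearization $D_w$, and its left side is killed by $\db+x$. So it is unobstructed for the same reason. If $I\subset\m$, apply Lemma \ref{ift} to the solution $g=0$ modulo $I$. If $I=\cO_S$, first solve the equation modulo $\m$ and subtract.
\end{proof}

Now let $X$ be symplectic. Write $e^{\iota_\phi}$ for the substitution $dz^j\mapsto dz^j+\phi^j$ on forms. A {\em pair} $(\phi,\Gamma)$ consists of a Beltrami form $\phi$ and a closed $2$-form $\Gamma\equiv\Omega\bmod\m$ over $S$ such that $e^{\iota_\phi}\Gamma$ has type $(2,0)$. The following dictionary is classical. We include a proof because $S$ may be non-reduced.

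\begin{lemma}\label{dict}
Every symplectic deformation comes from a smooth pair. Conversely, a pair with $\phi\in C^{k-1,\alpha}$ and $\Gamma\in C^{k-2,\alpha}$ defines a symplectic deformation, with structure sheaf $\ker(\db+\phi)$ and period $[\Gamma]$. This construction commutes with base change.
\end{lemma}

\begin{proof}
Let $z_a=g_{ab}(z_b,s)$ be the transition functions of a deformation. Consider collections of smooth functions $\zeta_a\equiv z_a\bmod\m$ over $S$ with $\zeta_a=g_{ab}(\zeta_b,s)$. They form a sheaf which is locally isomorphic to a module over the smooth functions. It is therefore soft, and has a global section. Define $\phi$ by $(\db+\phi)\zeta_a=0$, and let $\Gamma$ be the pullback of the relative form under $\zeta$. The same argument lifts a given collection $\zeta$, smooth or of class $C^{k,\alpha}$, along a small extension.

For the converse, apply Lemma \ref{linear}(i) with $F$ a point and $f=z$ a coordinate system. We get $\zeta\equiv z$ with $(\db+\phi)\zeta=0$. Let $(\db+\phi)u=0$ on a small polydisc, and put
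$$
g(w,s)=\frac1{(2\pi i)^n}\int_{|z^1|=\dots=|z^n|=c}
\frac{u\,d\zeta^1\wedge\dots\wedge d\zeta^n}{\prod(\zeta^j-w^j)}.
$$
This function is holomorphic in $(w,s)$. Over an Artin quotient of $\cO_S$, induction on the length shows that $u$ is a unique holomorphic function of $\zeta$. By Cauchy's formula that function is $g$. By separatedness, $u=g(\zeta,s)$ over $S$, and $g$ is unique.

Thus $\ker(\db+\phi)$ is locally isomorphic to $\cO_{X\times S}|_X$. The form $\Gamma$ is a combination of the $d\zeta^i\wedge d\zeta^j$. Since it is closed, its coefficients lie in this kernel.
\end{proof}

\begin{cor}\label{functions}
For a deformation $\cX$ along $F$, the functions $f_i$ extend to $\cX$, and $H^1(F,\cO_\cX)=0$.
\end{cor}

\begin{proof}
Lemma \ref{linear}(i) gives the extensions $W_i$. A \v Cech $1$-cocycle gives a $(\db+\phi)$-closed $(0,1)$-form $\nu$. Apply Lemma \ref{linear}(ii) to $\nu$ and $x=\phi+\sum(W_i-w_i)\partial/\partial\eps_i$, and then apply $\ev$.
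\end{proof}

\subsection{The symplectic equation}

Adjoin to $\cA$ the forms $dz^j$ and even variables $\theta_i$ of degree $0$. On the resulting algebra put
$$
d=d_M+\sum\theta_i\,\partial/\partial\eps_i=\partial'+\db .
$$
The variables $w$ are constants for $d$. The {\em weight} of a monomial is the number of its factors $dz^j$ and $\theta_i$. We write $[\,\cdot\,]_p$ for the component of weight $p$. Let $\cB$ be the part of weight $\le1$, with the norm of $C_b^{k-j,\alpha}$ in degree $j$.

For $x\in\g$, let $\iota_x$ be the $\cA$-linear derivation with $\iota_xdz^j=a^j$ and $\iota_x\theta_i=b_i$. For $x$ of degree $1$ put $d_x=e^{\iota_x}de^{-\iota_x}$. Then $d_x=\partial'+\db+x$ on $\cA$, and
$$
d_x(dz^j)=-\partial'a^j-(\db+x)a^j,\qquad
d_x\theta_i=-\partial'b_i-(\db+x)b_i .
$$
So $d_x$ lowers the weight by at most one, and the part that lowers it is $-\iota_{R(x)}$.

The space $H^2(F,\C)$ is finite-dimensional. Choose smooth closed forms $\gamma_t$ near $\overline M$ which represent the classes $t\in H^2(F,\C)$, depend affinely on $t$, and satisfy $\gamma_{[\Omega]}=\Omega$. For $x\in\g^1_r$ and $\eta\in\cB^1_r$ put
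$$
\beta=e^{-\iota_x}\eta,\qquad
\Theta=e^{\iota_x}(\gamma_t+d\beta)=e^{\iota_x}\gamma_t+d_x\eta .
$$
Our equation is
\begin{equation}\label{eq}
R(x)=0,\qquad[\Theta]_{\le1}=0 .
\end{equation}
Put $\cC=\g\oplus\cB$. The left side of \eqref{eq} is a continuous polynomial map $\cC^1_r\times H^2(F,\C)\to\cC^2_r$. It vanishes at $x=Q$, $\eta=0$, $t=[\Omega]$. Its linearization there is the differential
$$
\delta_w(y,\eta)=\bigl([D_w,y],\ [d_Q\eta]_{\le1}-(-1)^{\deg y}\iota_y\Omega\bigr)
$$
of the complex $\cC$.

Let $\cC'=\g\oplus\cA(\Omega^1)$ be the subcomplex in which $\eta$ has only $dz$-terms. The quotient $\cC/\cC'$ is an extension of $\cA$ by $\bigoplus\cA\theta_i$. The complex $\cC'$ contains $\bigoplus\cA\,\partial/\partial\eps_i\cong\cA^N[-1]$. The quotient by this subcomplex is a shifted cone of the map $\cA(T_X)\to\cA(\Omega^1)$ given by $\Omega$. By Lemma \ref{fred}, applied with $k$ and $k-1$, the complex $(\cC,\delta_0)$ is finite, and the cone becomes acyclic over $\C\{w\}$. Since $H^1(F,\cO_X)=0$, it follows that
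\begin{equation}\label{van}
H^2(\cC'\{w\})=0 .
\end{equation}

We now construct a pair from a solution of \eqref{eq} over $S$ with $t=p(s)$. Put $\nu_i=[e^{\iota_x}\partial_i\beta]_0$. Differentiate the definition of $\Theta$ and take the component of weight $0$. For arbitrary $x$ and $\eta$ this gives
\begin{equation}\label{der}
\partial_i[\Theta]_0=\iota_{\partial_ix}[\Theta]_1+(\db+x)\nu_i
-\iota_{R(x)}[e^{\iota_x}\partial_i\beta]_1 .
\end{equation}
For a solution, $\nu_i$ is therefore closed. By Lemma \ref{linear}(ii), $\nu_i=(\db+x)g_i$ with $g_i\equiv0\bmod\m$.

Extend $\ev$ by $\ev\theta_i=0$, so that $\ev\circ e^{\pm\iota_x}=e^{\pm\iota_\phi}\circ\ev$. Define
\begin{equation}\label{Gamma}
\begin{aligned}
\Gamma&=\gamma_p+d\Bigl(\ev\beta+\sum\ev(g_i)\,dW_i\Bigr)\\
&=e^{-\iota_\phi}\ev\Theta+\sum dW_i\wedge(\ev\partial_i\beta-d\ev g_i).
\end{aligned}
\end{equation}
The second equality is the chain rule. Apply $e^{\iota_\phi}$ to the two factors in the last sum. Their $(0,1)$-parts become $(\db+\phi)W_i$ and $\ev\nu_i-(\db+\phi)\ev g_i$, and both vanish by \eqref{subst}. Hence $(\phi,\Gamma)$ is a pair near $F$ with period $p$.

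Conversely, take a smooth pair with period $p$. Write it as $(\phi,\gamma_p+d\beta)$ with $\beta\equiv0\bmod\m$, and choose $W$ by Lemma \ref{linear}(i). For small $M$,
\begin{equation}\label{back}
x=\phi+\sum(W_i-w_i)\,\partial/\partial\eps_i,\qquad\eta=e^{\iota_x}\beta
\end{equation}
is a solution of \eqref{eq}.

Suppose that a solution over $S$ has the form \eqref{back} modulo an ideal $I\subset\m$. Then $\nu_i\equiv0\bmod I$, so we may take $g_i\equiv0\bmod I$. With this choice, \eqref{Gamma} reduces modulo $I$ to the original pair.

\subsection{Obstructions}

\begin{lemma}\label{obs}
If $p:S\to H^2(F,\C)$ is the period of some symplectic deformation $\cX$ along $F$, then \eqref{eq} with $t=p(s)$ is unobstructed over $S$.
\end{lemma}

\begin{proof}
We take $r$ as in Lemma \ref{split}. Let $A'\to A$ be a small extension of quotients of $\cO_S$. Lift a solution $(x,\eta)$ over $A$, and its elements $g_i$, arbitrarily to $A'$. Then $R(x)=\tau R'$ and $[\Theta]_{\le1}=\tau T$. The identities $[\db+x,R(x)]=0$ and $d_x\Theta=0$ give $\delta_w(R',T)=0$. By Lemma \ref{split}, it suffices to prove that this cocycle is exact in $\cC\{w\}$. Let $T_0$ be the part of $T$ of weight $0$, and let $T_i$ be the coefficient of $\theta_i$.

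{\em Step 1: $T_0$ is exact.} Define $\phi$ and $\Gamma$ over $A'$ by the formulas above. The two $(0,1)$-parts considered after \eqref{Gamma} are multiples of $\tau$, and $\tau^2=0$. Hence
$$
[e^{\iota_\phi}\Gamma]_0=\tau\ev T_0 .
$$
Over $A$, the pair $(\phi,\Gamma)$ defines a deformation with period $p$. By Lemma \ref{formal} it is isomorphic to the restriction of $\cX$. Lift its charts $\zeta$ to $A'$, as in Lemma \ref{dict}. We obtain a pair $(\phi+\tau\psi,\Gamma+\tau\xi)$ describing $\cX$ over $A'$.

Both $\Gamma$ and $\Gamma+\tau\xi$ have class $p$. So $\xi=d\mu$ near $F$, with $\mu\in C^{k-1,\alpha}$. The $(0,2)$-part of the condition defining a pair now gives $\ev T_0+\db\mu^{0,1}=0$. By Lemma \ref{fred}, $T_0$ is exact in $\cA\{w\}$. After changing the lift of $\eta$, we may assume $T_0=0$.

{\em Step 2: the $T_i$ are exact.} Modulo $\m$ we have $\partial_ix\equiv-\partial/\partial\eps_i$ and $\beta\equiv0$. So \eqref{der} becomes $\tau T_i=(\db+x)\nu_i$. Write $\nu_i=(\db+x)g_i+\tau\mu_i$. Since $g_i\equiv0\bmod\m$, we have $R(x)g_i=0$. Therefore $T_i=D_w\mu_i$.

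Subtracting $\delta_w(0,\sum\mu_i\theta_i)$ leaves a cocycle in $\cC'\{w\}$. It is exact by \eqref{van}.
\end{proof}

\begin{prop}\label{local}
There is a closed analytic subgerm $\PP_F\subset(H^2(F,\C),[\Omega])$ with the following properties.
\begin{enumerate}
\item The period of every symplectic deformation along $F$ factors through $\PP_F$.
\item Let $S_0\subset S$ be a closed subgerm, and let $p:S\to\PP_F$ be a map. Every symplectic deformation along $F$ over $S_0$ with period $p|_{S_0}$ extends to one over $S$ with period $p$.
\end{enumerate}
\end{prop}

\begin{proof}
Write \eqref{eq} as $E(u,t)=0$, where $u=(x-Q,\eta)$. Lemmas \ref{split} and \ref{ift}(i) give a holomorphic germ $u(t)$ with $\Pi E(u(t),t)=0$. Define $\PP_F$ by the ideal generated by the functions $\mu(E(u(t),t))$, for all $\mu\in(\cC^2_r)^*$. Then $u$ is a solution over $\PP_F$. It yields a deformation over $\PP_F$ whose period is the inclusion.

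Let $p$ be the period of a deformation over $S$. By Lemmas \ref{obs} and \ref{ift}(ii), $u(p(s))$ is a solution over $S$. This proves (i).

In (ii), $p$ is the period of a pullback of the family over $\PP_F$. So Lemma \ref{obs} applies, for any sufficiently small $M$. The given deformation defines a solution \eqref{back} over $S_0$. Lemma \ref{ift} extends it to $S$, and \eqref{Gamma} gives the required deformation.
\end{proof}

\section{Localization and the proof of the main theorem}

Let $X$ be as in Theorem \ref{main}. Let $\pi:X\to Y$ be its Remmert reduction, and let $f:X\to\C^N$ be a proper holomorphic map. The coherent sheaves $R^1\pi_*\cO_X$ and $R^1f_*\cO_X$ have no global sections, so they vanish by Cartan's Theorem A. Thus Section 4 applies to all fibres of $\pi$ and of $f$.

A {\em box} in $\C^N=\mathbb R^{2N}$ is a product of compact intervals, some of which may be points. In this section $C$ is either a box or the whole of $\C^N$, and $X_C=f^{-1}(C)$.

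\subsection{Vanishing and Moser's argument}

\begin{lemma}\label{stein}
For any deformation $\cX$ along $X_C$,
$$
H^1(X_C,\cO_\cX)=0,\qquad H^1(C,f_*\Omega^1_{\cX/S})=0 .
$$
\end{lemma}

\begin{proof}
A box is the intersection of its open convex neighbourhoods, and their preimages are holomorphically convex. So it suffices to treat a deformation along all of $X$.

Let $y\in Y$, and choose functions which embed a neighbourhood of $y$ in an affine space. By Corollary \ref{functions} they extend to $\cX$ near $\pi^{-1}(y)$, and $(R^1\pi_*\cO_\cX)_y=0$. The extended functions and the projection to $S$ define a map with compact fibre $\pi^{-1}(y)$. It is therefore proper on a suitable neighbourhood of this fibre.

The Stein factorization of this map is a complex space $\cY_y$. It contains a neighbourhood of $y$ in $Y$ as a closed subspace. On this neighbourhood, $\pi_*\cO_\cX$ is the restriction of $\cO_{\cY_y}$. By Grauert's theorem, $\pi_*\Omega^1_{\cX/S}$ is the restriction of a coherent sheaf on $\cY_y$.

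The sheaves $\pi_*\cO_\cX$ and $\pi_*\Omega^1_{\cX/S}$ do not depend on any choices. By paracompactness, the germs along $Y$ just constructed glue to a complex space $\cY\supset Y$ and a coherent sheaf on it. By Siu's theorem \cite{Si}, the Stein subspace $Y$ has a basis of Stein neighbourhoods in $\cY$. Hence both sheaves have no higher cohomology on $Y$. The lemma follows from the Leray spectral sequence and the finiteness of $Y\to\C^N$.
\end{proof}

\begin{lemma}\label{moser}
Let $\cX$ be a symplectic deformation along $X_C$ over $S\times(\C^m,0)$ whose period does not depend on the second factor. Then $\cX$ is isomorphic to the pullback of $\cX|_{S\times0}$, by an isomorphism which is the identity over $S\times0$.
\end{lemma}

\begin{proof}
Let $v_j$ be the coordinates on $\C^m$. Locally, $\partial/\partial v_j$ has a lift to $\cX$ which preserves the relative form. Indeed, the Lie derivative of the form along any lift is closed, hence locally exact, and a vertical field corrects it.

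Such lifts form a torsor under the sheaf $\cO_\cX/\cO_{S\times\C^m}$ of relative Hamiltonian fields. By the definition of the Gauss--Manin connection, the image of its class in $H^2(X_C,\C)\otimes\cO_{S\times\C^m}$ is $\pm\partial\Per/\partial v_j=0$. By Lemma \ref{stein} the torsor is trivial, so global lifts exist. Their successive flows, starting from $v=0$, give the isomorphism.
\end{proof}

\subsection{Gluing}

Call $p\in H^2(X_C,\C)\otimes\cO_S$ {\em allowed} if $p\equiv[\Omega]\bmod\m$ and its restriction to each fibre $F\subset X_C$ of $f$ factors through $\PP_F$. By Proposition \ref{local}(i), all periods are allowed. Consider the following statements, for all germs $S$ and closed subgerms $S_0\subset S$.

\begin{itemize}
\item[$(E_C)$] If $p$ is allowed, every symplectic deformation along $X_C$ over $S_0$ with period $p|_{S_0}$ extends to one over $S$ with period $p$.
\item[$(U_C)$] If two symplectic deformations along $X_C$ over $S$ have the same period, every isomorphism between them over $S_0$ extends to $S$.
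\end{itemize}

\begin{lemma}\label{EU}
$(E_C)$ implies $(U_C)$.
\end{lemma}

\begin{proof}
Let $\cX_1,\cX_2$ be the deformations and $p$ their period. Let $g=(g_1,\dots,g_m)$ generate the ideal of $S_0$. The union $S'$ of $S\times0$ and the graph of $g$ in $S\times\C^m$ has local ring $\cO_S\times_{\cO_{S_0}}\cO_S$.

Glue $\cX_1$ and $\cX_2$ by the given isomorphism. The result is a deformation over $S'$, since local coordinates on $\cX_1$ and $\cX_2$ can be chosen to agree over $S_0$. Its period is the pullback of $p$.

By $(E_C)$ it extends to $S\times\C^m$, again with period the pullback of $p$. By Lemma \ref{moser} the extension is the pullback of $\cX_1$. Restricting to the graph of $g$ gives the required isomorphism.
\end{proof}

\begin{lemma}\label{allC}
$(E_C)$ holds for every $C$.
\end{lemma}

\begin{proof}
For boxes we use induction on the dimension. The case of a point is Proposition \ref{local}(ii). That proposition also shows that, for given data on $X_C$, an extension exists over every box of a sufficiently fine subdivision of $C$. So it is enough to glue extensions over two boxes $C',C''$ whose union is a box $C$ and whose intersection is a common face $C_0$.

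By induction and Lemma \ref{EU}, $(U_{C_0})$ holds. Hence the two extensions glue to an extension $\cX$ along $X_C$. We still have to correct its period. Let $I$ be the ideal of $S_0$, and let $\delta$ be the Mayer--Vietoris coboundary. Then
$$
p-\Per(\cX)=\sum g_j\,\delta(a_j),\qquad g_j\in I,\quad a_j\in H^1(X_{C_0},\C).
$$
By the first vanishing in Lemma \ref{stein}, $a_j$ is represented by a closed relative holomorphic $1$-form $\alpha_j$ along $X_{C_0}$. By the second, $\alpha_j=\alpha_j'-\alpha_j''$ for relative $1$-forms $\alpha'_j$ along $X_{C'}$ and $\alpha''_j$ along $X_{C''}$.

The forms $d\alpha'_j$ and $d\alpha''_j$ glue to a closed relative $2$-form $\omega_j$ of class $\pm\delta(a_j)$. Adding $\pm\sum g_j\omega_j$ to the symplectic form makes the period equal to $p$, and changes nothing over $S_0$.

Finally, exhaust $\C^N$ by boxes $C_1\Subset C_2\Subset\cdots$, and choose an extension along each $X_{C_j}$. By $(U_{C_j})$, each of them is the restriction of the next, compatibly with the data over $S_0$. They glue to an extension along $X$.
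\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\PP$ be the intersection of the preimages of all the $\PP_F$ in $(H^2(X,\C),[\Omega])$. It is an analytic subgerm, because the local ring is Noetherian. The allowed elements for $C=\C^N$ are exactly the maps $S\to\PP$. Take $S_0$ to be the reduced point. Then $(E_{\C^N})$ says that $\Per$ is onto, and $(U_{\C^N})$ says that it is injective.

The tangent space of $\PP$ is $H^1(X,\cO_X/\C)$. This is the kernel of $H^2(X,\C)\to H^2(X,\cO_X)$.

Assume that the last map is onto. Smoothness is then a formal matter, as in \cite{KV}. Let $(\phi,\Gamma)$ be a smooth pair on $X$ over $A$, and let $A'\to A$ be a small extension. Lift $\phi$ arbitrarily, and lift $\Gamma$ to a closed form. Write
$$
[e^{\iota_\phi}\Gamma]_{\le1}=\tau(T^{0,2}+T^{1,1}).
$$
The identity $d_\phi e^{\iota_\phi}\Gamma=0$ gives $\db T^{0,2}=0$. By assumption, $T^{0,2}$ is the $(0,2)$-part of a closed form. So a change in the lift of $\Gamma$ kills it. Since $\Omega$ is non-degenerate, a change in the lift of $\phi$ then kills $T^{1,1}$. The same identity now gives $\iota_{R(\phi)}\Omega=0$, so $R(\phi)=0$. Thus all pairs lift, and $\PP$ is smooth.
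\end{proof}

\section{Counterexamples}

\subsection{Failure of uniqueness}

Put $q=1/2$, $\lambda=\exp(2\pi i\sqrt2)$ and $\lambda_t=\lambda e^t$. Let $G$ be the quotient of $(\C^*)^2$ by
$$
g(z,u)=(qz,\lambda u),
$$
with the form $d\log z\wedge d\log u$. It is an algebraic group, an extension of an elliptic curve by $\C^*$. For $1<R\le\infty$, let $G_R\subset G$ be given by $1/R<|u|<R$. Let $U_R$ be the minimal resolution of the quotient of $G_R$ by $\iota(z,u)=(z^{-1},u^{-1})$.

The covering $\C^*\times\{1/R<|u|<R\}$ of $G_R$ is Stein. So $H^\bullet(G_R,\cO)$ consists of the kernel and the cokernel of $g^*-1$ on Laurent series. This operator multiplies $z^ju^l$ by $q^j\lambda^l-1$. For $(j,l)\ne(0,0)$ we have $|q^j\lambda^l-1|\ge c/(1+|l|)$. Hence $H^0(G_R,\cO)=H^1(G_R,\cO)=\C$. The involution acts by $-1$ on $H^1$, and on the $1$-forms $d\log z$ and $d\log u$. Therefore
\begin{equation}\label{cohU}
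\cO(U_R)=\C,\qquad H^i(U_R,\cO)=0\ \ (i\ge1),\qquad H^1(U_R,\C)=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{counter}(i)]
Take $X=U_\infty$. Put $h(u)=\sum_{l\ne0}u^l/|l|!$ and
$$
g_{s,t}(z,u)=\bigl(qz\exp(s\,h(\lambda_t^{1/2}u)),\ \lambda_tu\bigr).
$$
This map is symplectic, and $\iota g_{s,t}\iota=g_{s,t}^{-1}$. So it defines a deformation of $G$ with an involution. Blow up the fixed sections and divide by $\iota$. We get a symplectic deformation $\cX$ of $X$ over $(\C^2,0)$. Let $\cX^0$ be the deformation over the same base defined by $g_{0,t}$.

The substitution
$$
(z,u)\longmapsto\Bigl(z\exp\Bigl(s\sum_{l\neq0}\frac{u^l}{|l|!\,(\lambda_t^{l/2}-\lambda_t^{-l/2})}\Bigr),\ u\Bigr)
$$
is symplectic, commutes with $\iota$, and conjugates $g_{0,t}$ to $g_{s,t}$. Each of its Taylor coefficients in $(s,t)$ converges on $(\C^*)^2$. So $\cX$ and $\cX^0$ are formally isomorphic, and they have the same period.

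Take $(s,t)$ small, with $s\ne0$ and $\lambda_t$ a primitive $m$-th root of unity. For general $c$ with $|c|=1$, the set $u=c$ gives an elliptic curve in $\cX_{s,t}$. It is the quotient of $\C^*$ by
$$
q^m\exp\Bigl(s\sum_{j=0}^{m-1}h(\lambda_t^{j+1/2}c)\Bigr),
$$
which is a non-constant function of $c$. As $(s,t)\to0$, these curves lie in any given neighbourhood of the compact subset $|u|=1$ of $X$.

On $\cX^0_{s,t}$, every compact curve lies in a fibre of the function $u^m+u^{-m}$. So every elliptic curve there is isomorphic to $\C^*/q^{m\Z}$. Hence $\cX$ and $\cX^0$ are not isomorphic.
\end{proof}

\subsection{Failure of existence}

Let $\cK_t$ be the Kummer surface of the compact torus $(\C^*)^2/\langle(q,\lambda_t),(1,32)\rangle$. Let $\Omega_t$ be the form induced by $d\log z\wedge d\log u$, and put $K=\cK_0$. The surface $K$ contains $U=U_2$. It also contains a disjoint copy $U'$ of $U$, its translate by the $2$-torsion point $(1,\sqrt{32})$.

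Let $e_1,\dots,e_8$ be the classes of the exceptional curves in $U'$. Let $e_0$ be the class dual to the real torus $|z|=1$, $|u|=4$, which lies in $U'$. Then $e_0\cdot e_j=0$ for $j\ge1$, and $e_0\cdot[\Omega_0]\ne0$. So there is a holomorphic germ $c(s,t)$, vanishing at the origin, such that
$$
[\Omega_t]+s_1e_1+\dots+s_8e_8+c(s,t)e_0
$$
has square zero. By the local Torelli theorem for K3 surfaces, this class is the period of a deformation $\cK'$ of $K$ over $S=(\C^9,0)$. We regard $\cK$ as a deformation over $S$ too. The restrictions $\cK|_U$ and $\cK'|_U$ have the same period.

\begin{lemma}\label{noniso}
The deformations $\cK|_U$ and $\cK'|_U$ of the complex manifold $U$ are not isomorphic.
\end{lemma}

\begin{proof}
Suppose they are. Take $(s,t)$ small, with $\lambda_t$ a primitive $m$-th root of unity and $s_1,\dots,s_8$ linearly independent over $\mathbb Q$. Then the K3 surface $\cK'_{s,t}$ contains a one-parameter family of elliptic curves isomorphic to $\C^*/q^{m\Z}$. They are fibres of an elliptic fibration with constant $j$-invariant.

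Since $m$ is large, $j\ne0,1728$. By Kodaira's classification all singular fibres have type $I_0^*$. The Euler number is $24$, so there are four of them, and the Picard number is at least $16$.

On the other hand, no non-zero rational combination of $e_1,\dots,e_8$ is orthogonal to the period. So the Picard number is at most $22-8=14$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(ii)]
Let $X\subset K\times K$ be the union of
$$
X_0=U\times K,\qquad X_1=K\times U,\qquad X_2=K\times U'.
$$
The non-empty intersections are $U\times U$ and $U\times U'$. By \eqref{cohU}, the K\"unneth formula and the Mayer--Vietoris sequence, the only non-zero groups $H^i(X,\cO)$ are
$$
H^0(X,\cO)=\C,\qquad H^2(X,\cO)=\bigoplus H^2(X_j,\cO)=\C^3 .
$$
Similarly, $H^2(X,\C)$ injects into $\bigoplus H^2(X_j,\C)$.

Represent $e_0$ by a form with compact support in $U'$. Its pullbacks from the first factor to $X_1$ and to $X_2$ each extend by zero to $X$. These two classes and the pullback of $\overline\Omega_0$ from the second factor span $H^2(X,\cO)$. So $X$ has the stated cohomological properties.

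Consider the deformations $\cK|_U\times K$, $\cK\times U$ and $\cK'\times U'$ of $X_0$, $X_1$ and $X_2$. By Lemma \ref{formal}, $\cK|_U$ and $\cK'|_U$ are formally isomorphic. So the three deformations glue to a formal deformation of $X$. Its period $p$ converges, since it does so on each $X_j$.

Suppose that the universal formal deformation is the completion of an analytic family. The period map embeds the base of that family in $H^2(X,\C)$. The germ $p$ factors through this base formally, and hence analytically. We obtain a deformation $\cX$ of $X$ over $S$ with period $p$.

Apply Theorem \ref{main} to products of $K$ with small balls. It shows that $\cX$ is trivial on $\Delta\times K$ for each ball $\Delta\subset U$. So the direct image of $\cO_\cX$ under $X_0\to U$ is a deformation $\mathcal U$ of the complex manifold $U$. The theorem also shows that $\cX$ is isomorphic to $\cK\times\Delta$ on $K\times\Delta$. For a point $o\in\Delta$, the composition
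$$
\cK|_U\times\{o\}\longrightarrow\cX|_{X_0}\longrightarrow\mathcal U
$$
is the identity on the central fibre, hence is an isomorphism. The same argument with a ball in $U'$ gives $\cK'|_U\cong\mathcal U$. This contradicts Lemma \ref{noniso}.
\end{proof}

\subsection{Failure of algebraization}

\begin{proof}[Proof of Theorem \ref{counter}(iii)]
Let $\omega$ be the $2$-form on $X$ induced by $d\log x\wedge d\log y$. It has logarithmic poles at infinity. Let $E\subset X$ be the exceptional divisor. It is ruled by rational curves $\ell_a$, $a\in(\C^*)^2$, and $E\cdot\ell_a=-2$.

Suppose that an algebraic family with submersive period map exists. Restrict it to a smooth curve through the base point along which the derivative of the period is $[E]$. We first show that $\omega$ extends to a closed relative form on this one-parameter deformation.

A compact deformation retract of $X$ embeds in the nearby fibres $X_b$. This gives a restriction map $H^2(X_b,\C)\to H^2(X,\C)$. The Gauss--Manin derivatives of the symplectic form in the original family are algebraic relative de Rham classes, and they span $H^2(X,\C)$. By continuity, the restriction map is onto for small $b$.

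After a cyclic base change, choose a semistable compactification with normal crossing boundary which leaves the smooth family unchanged. By \cite[\S5]{SZ}, $H^2(X_b,\C)$ carries a limit mixed Hodge structure. Its subspace $F^2$ is the central fibre of the locally free sheaf of relative logarithmic $2$-forms. Restriction to the open stratum $X$ of the central fibre is a morphism of mixed Hodge structures, and on $F^2$ it is the restriction of forms. By strictness it is onto on $F^2$. Thus $\omega$ extends to a relative logarithmic form, and such a form is closed. Averaging over the Galois group undoes the base change.

Let $\kappa\in H^1(X,T_X)$ be the Kodaira--Spencer class of our curve. Then $\iota_\kappa\Omega=\pm[E]$ in $H^1(X,\Omega^1)$, by \cite[Lemma 6.1]{KV}. In local analytic trivializations, the extension of $\omega$ has the form $\omega+b\,d\mu_i$ to first order in $b$. So $\iota_{\kappa_{ij}}\omega-(\mu_i-\mu_j)$ is a cocycle of closed $1$-forms representing $\iota_\kappa\omega$. It defines a class in $H^2(X,\C)$. Hence the degree of $\iota_\kappa\omega$ on $\ell_a$ does not depend on $a$.

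Now write $\omega(v,v')=\Omega(v,Av')$. The restrictions of $\omega$ and $\Omega$ to $E$ are pulled back from $(\C^*)^2$. So $A$ maps $T\ell_a$ into $(TE)^\perp=T\ell_a$. At a pair of distinct points, the eigenvalues of $A$ are the values of $1/(xy)$ at these two points. By continuity, $A$ acts on $T\ell_a$ by the scalar $1/(x(a)y(a))$. The degree of $\iota_\kappa\omega$ on $\ell_a$ is therefore $\mp2/(x(a)y(a))$. This is not constant, a contradiction.
\end{proof}

\section{Postface}

Several ingredients above are classical. Lemma \ref{ift} is a form of Kuranishi's reduction. The use of privileged polydiscs in deformation theory goes back to Grauert and Douady. Conjugation of $d$ by $e^{\iota_x}$ is the Cartan homotopy formalism, applied to period maps in \cite{FM}. The induction on boxes follows Cartan's proof of Theorems A and B. Lemma \ref{moser} is Moser's argument, whose holomorphic version is the subject of \cite{SV}. The resonances in Section 6.1 are those which Arnold \cite{Ar} found for neighbourhoods of elliptic curves. The step specific to this paper is equation \eqref{eq}, together with the passage \eqref{Gamma} from forms on the fibres to a form on the total space.

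Convexity and the vanishing of $H^1(\cO_X)$ play different roles. The vanishing makes periods a complete invariant to every finite order. Convexity makes the relevant cohomology coherent, so that a statement true to every finite order is true in a neighbourhood. In Sections 6.1 and 6.2 the first property holds and the second fails.

We have not treated singular $X$. We also do not know whether existence alone holds for every non-convex $X$ with $H^i(X,\cO_X)=0$ for all $i\ge1$. Uniqueness can fail in that class, by Theorem \ref{counter}(i), but the manifold in Theorem \ref{counter}(ii) has $H^2(X,\cO_X)\ne0$.

\end{document}
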